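\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[thm]{\bf Definition}

\newcommand{\es}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\jump}[1]{\llbracket #1\rrbracket}
\DeclareMathOperator{\dist}{dist}

\title{The optimal rate of convergence to the effective interface conditions for a porous medium type problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a porous medium equation with growth in two tissues separated by a membrane whose thickness and mobility are of order $\es$. Ciavolella, David and Poulain proved that, for well-prepared data, a subsequence of solutions converges to a solution of an effective problem with nonlinear Kedem--Katchalsky conditions. We prove that the error is $O(\es)$ in $L^\infty(0,T;L^1)$ and that this rate is optimal. No regularity or positivity of the initial density is required, and the constant does not depend on it. The proof combines an $L^1$ estimate of second derivatives along the interface, Harnack inequalities up to the membrane, and a decay of oscillation for the dual problem.
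\end{abstract}

\section{Introduction}

We study a cell population which moves by Darcy's law in a cylinder $\Omega=\omega\times(-L,L)\subset\R^d$, whose points are written $x=(x',z)$. A membrane $\Omega_{2,\es}=\Omega\cap\{|z|<\es/2\}$ separates the tissues $\Omega_{1,\es}=\Omega\cap\{z<-\es/2\}$ and $\Omega_{3,\es}=\Omega\cap\{z>\es/2\}$. The mobility $\mu_\es$ equals a positive constant $\mu_{i,\es}$ in $\Omega_{i,\es}$. The density $u_\es$ and the pressure $p_\es=u_\es^\gamma$ solve the \emph{thin layer problem}
\begin{equation}\label{epspb}
\left\{\begin{array}{ll}
\partial_t u_\es-\mu_{i,\es}\nabla\cdot(u_\es\nabla p_\es)=u_\es G(p_\es)&\text{in }\Omega_{i,\es},\quad i=1,2,3,\\[.4em]
u_\es\text{ and }\mu_\es u_\es\partial_zp_\es\text{ are continuous}&\text{across }\{z=\pm\es/2\},\\[.4em]
u_\es=0&\text{on }\partial\Omega .
\end{array}\right.
\end{equation}
As $\es\to0$ the membrane shrinks to $\tilde\Gamma_{1,3}=\omega\times\{0\}$, which separates $\tilde\Omega_1=\Omega\cap\{z<0\}$ from $\tilde\Omega_3=\Omega\cap\{z>0\}$. When $\mu_{1,\es}$, $\mu_{3,\es}$ and $\mu_{2,\es}/\es$ have positive limits $\tilde\mu_1$, $\tilde\mu_3$ and $\tilde\mu_{1,3}$, one obtains the \emph{effective problem}
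\begin{equation}\label{effpb}
\left\{\begin{array}{ll}
\partial_t\tilde u-\tilde\mu_i\nabla\cdot(\tilde u\nabla\tilde p)=\tilde uG(\tilde p)&\text{in }\tilde\Omega_i,\quad i=1,3,\\[.4em]
\tilde\mu_{1,3}\jump{\Pi(\tilde u)}=\tilde\mu_1(\tilde u\,\partial_z\tilde p)_{|z=0^-}=\tilde\mu_3(\tilde u\,\partial_z\tilde p)_{|z=0^+}&\text{on }\tilde\Gamma_{1,3},\\[.4em]
\tilde u=0&\text{on }\partial\Omega .
\end{array}\right.
\end{equation}
Here $\tilde p=\tilde u^\gamma$, $\Pi(u)=\frac{\gamma}{\gamma+1}u^{\gamma+1}$ and $\jump{v}=v_{|z=0^+}-v_{|z=0^-}$. Our aim is to determine the error made by replacing System~\eqref{epspb} with System~\eqref{effpb}.

\paragraph{Motivations and previous works.}
Chaplain, Giverso, Lorenzi and Preziosi \cite{CGLP} derived System~\eqref{effpb} formally, as a model for the invasion of tumour cells through the basement membrane. Their one-dimensional simulations show an error which is linear in $\es$. Ciavolella, David and Poulain \cite{CDP} gave the rigorous derivation, extending a method of Sanchez-Palencia \cite{SP} for linear equations; see also \cite{BCF}. They assume $\Delta (u^0_\es)^{\gamma+1}\in L^1$, in order to bound $\partial_tu_\es$ in $L^1$, and conclude by compactness. This gives convergence of a subsequence, without a rate. More recently, Frenzel and Mielke \cite{FM} identified the limit of the associated gradient structures in dimension one. Error estimates are known for non-degenerate diffusion through thin layers, see Gahn, J\"ager and Neuss-Radu \cite{GJN} and, for coatings, \cite{BBHR}. We are not aware of any rate for System~\eqref{epspb}.

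The defect in the transmission condition is, roughly, $\es$ times the traces of $\partial_tu$ and of the tangential Laplacian of $\Pi(u)$. Estimating it directly loses two logarithms. The first is lost because elliptic regularity fails in $L^1$, the space in which the equation is stable. We recover it by showing that $\partial_tu$ has a little spatial regularity, even across the free boundary. The second is lost because, for rough data, each dyadic time interval between $\es^2$ and $1$ may produce an error of size $\es$. We show that these errors cancel wherever the density is large enough to mix them, and that they are summable elsewhere.

Several of our tools are classical: the monotonicity of B\'enilan and Crandall \cite{BC}, the duality method as in \cite{ACP}, the test functions of Boccardo and Gallou\"et \cite{BG}, and the Krylov--Safonov theorem \cite{KS}. Lemma~\ref{lem:harnack} is a version, valid up to the membrane and uniform in $\es$, of the intrinsic Harnack inequality of DiBenedetto \cite{DB88}.

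\paragraph{Outline of the paper.}
Section~\ref{sec:hp} contains the assumptions. In Section~\ref{sec:apriori} we prove the \emph{a priori} estimates. In Section~\ref{sec:limit} we write the equation of the error, study its dual, and prove the following result.

\begin{thm}[Optimal rate of convergence to the effective problem]\label{thm:main}
Under the assumptions of Section~\ref{sec:hp}, Problems~\eqref{epspb} and~\eqref{effpb} have unique weak solutions. Set
\[
\delta_\es=|\mu_{1,\es}-\tilde\mu_1|+|\mu_{3,\es}-\tilde\mu_3|+\Big|\frac{\mu_{2,\es}}{\es}-\tilde\mu_{1,3}\Big|.
\]
For every $T>0$ there is a constant $C$, depending only on $\Omega$, $T$, $\gamma$, $G$, $\tilde\mu_1$, $\tilde\mu_3$, $\tilde\mu_{1,3}$, such that for all $\es\in(0,L)$ and all initial data
\begin{equation}\label{eq:main}
\sup_{0\le t\le T}\|u_\es(t)-\tilde u(t)\|_{L^1(\Omega)}\le C\big(\es+\delta_\es+\|u^0_\es-\tilde u^0\|_{L^1(\Omega)}\big).
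\end{equation}
The term $\es$ cannot be replaced by $o(\es)$, even for a fixed smooth datum and even if the error is measured at a fixed positive distance from the membrane.
\end{thm}

The densities being bounded, the pressures satisfy the same estimate. Section~\ref{sec:conclusion} lists some questions which remain open, and Appendix~\ref{app} treats well-posedness.

\section{Assumptions and notations}\label{sec:hp}

Let $d\ge2$, let $\omega\subset\R^{d-1}$ be a bounded Lipschitz domain, and let $\gamma\ge1$. For some homeostatic pressure $p_H>0$ we assume
\begin{equation}\tag{A-G}
G\in C^1([0,p_H]),\qquad G'\le0,\qquad G(p_H)=0 .
\end{equation}
The initial data are measurable functions such that
\begin{equation}\tag{A-data}
0\le u^0_\es,\ \tilde u^0\le u_H:=p_H^{1/\gamma}.
\end{equation}
We extend $G$ by zero beyond $p_H$. Then $f(u)=uG(u^\gamma)$ is Lipschitz and nonnegative.

For Problem~\eqref{epspb} we let $V=H^1_0(\Omega)$ and $\cE(v,\varphi)=\int_\Omega\mu_\es\nabla v\cdot\nabla\varphi$. For Problem~\eqref{effpb} we let $V$ be the space of functions of $H^1(\Omega\setminus\tilde\Gamma_{1,3})$ vanishing on $\partial\Omega$, and
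\[
\cE(v,\varphi)=\sum_{i=1,3}\tilde\mu_i\int_{\tilde\Omega_i}\nabla v\cdot\nabla\varphi+\tilde\mu_{1,3}\int_{\tilde\Gamma_{1,3}}\jump v\jump\varphi .
\]

\begin{definition}[Weak solutions]
A weak solution with datum $u^0$ is a function $0\le u\le u_H$ with $\Pi(u)\in L^2(0,T;V)$ and $\partial_tu\in L^2(0,T;V')$ for all $T$, such that $u(0)=u^0$ and
\[
\langle\partial_tu,\varphi\rangle+\cE(\Pi(u),\varphi)=\int_\Omega f(u)\varphi\qquad\text{for all }\varphi\in V\text{ and a.e. }t>0 .
\]
\end{definition}

\noindent\textbf{Notations.}
The letters $C,c$ denote positive constants with the dependence stated in Theorem~\ref{thm:main}. The left-hand side of \eqref{eq:main} is bounded, so we may assume that $\es$ and $\delta_\es$ are small. We write
\[
h=\es/2,\qquad \mu_i=\mu_{i,\es},\qquad \kappa=\mu_{2,\es}/\es .
\]
We denote by $u$ the solution of the effective problem with coefficients $\mu_1,\mu_3,\kappa$ and datum $\tilde u^0$, and we set $v=\Pi(u)$, $v_\es=\Pi(u_\es)$. The traces of a function $w$ on $\{z=\pm h\}$ are denoted by $w^\pm$. Every statement made for $z>0$ has a symmetric one for $z<0$.

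Let $\Delta'$ be the Laplacian in $x'$, and let $\Lambda$ be the square root of $-\Delta'$ with Dirichlet conditions on $\partial\omega$. Identities involving $\Lambda$ are understood coefficient by coefficient in the basis of eigenfunctions. These eigenfunctions are bounded, and an $L^1$ function is determined by its coefficients. We recall the formula
\[
e^{-r\Lambda}=\frac{r}{2\sqrt\pi}\int_0^\infty t^{-3/2}e^{-r^2/4t}e^{-t\Lambda^2}\,dt .
\]
Since the Dirichlet heat kernel lies below the Gaussian, $e^{-r\Lambda}$ is a positive contraction of $L^b(\omega)$ for $1\le b\le\infty$, and
\begin{equation}\label{eq:poisson}
|\Lambda e^{-r\Lambda}(x',y')|\le \frac C{(r+|x'-y'|)^{d}},\qquad \|\Lambda^ie^{-r\Lambda}\|_{L^b\to L^b}\le \frac C{r^{i}}\quad(i=1,2).
\end{equation}
Moreover,
\begin{equation}\label{eq:poisson2}
\|\Lambda e^{-r\Lambda}g\|_{L^{8/7}}\le C\log(8/r)\,\|g\|_{W^{1,8/7}}\qquad\text{for }g\in W_0^{1,8/7}(\omega),\ 0<r\le4 .
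\end{equation}
Indeed, cut $g$ off at distance $\rho$ from $\partial\omega$ and mollify it. By Hardy's inequality we get $g_\rho\in C_c^\infty(\omega)$ with $\rho^{-1}\|g-g_\rho\|+\rho\|\Delta'g_\rho\|\le C\|\nabla g\|$ in $L^{8/7}$. Hence $\|\Lambda^2e^{-\rho\Lambda}g\|\le C\rho^{-1}\|\nabla g\|$, and we integrate over $r<\rho<8$. The constants in \eqref{eq:poisson} and \eqref{eq:poisson2} do not change when $\omega$ is dilated.

\medskip
We use the following known results.
\begin{itemize}
\item[(R1)] Bounded weak solutions of $\partial_tU-\nabla\cdot(\mu\nabla\Pi(U))=F$, with $F$, $\mu>0$ and $1/\mu$ bounded, are continuous in the interior of the domain. They are continuous up to $t=0$ if the datum is continuous \cite{DB83}. Thus, for $t>0$, $u_\es$ is continuous in $\Omega$ and $u$ is continuous in $\Omega\setminus\tilde\Gamma_{1,3}$.
\item[(R2)] If $\mu$ is constant and $F\ge0$, a nonnegative solution which lies above a Barenblatt solution at some time stays above it, as long as the support of the latter remains in the domain \cite{Vaz}. The Barenblatt pressures are $\frac{c_0}t(\rho(t)^2-|x-y|^2)_+$, where $c_0=c_0(d,\gamma,\mu)$ and $\rho(t)$ is any positive multiple of $t^{1/(d\gamma+2)}$.
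\item[(R3)] If $\phi\ge0$ is a $W^{2,1}_{d+1}$ solution of $\partial_t\phi+A\Delta\phi=0$ in $(0,2s)\times B_{2r}$, and $K^{-1}\le sA(t,x)/r^2\le K$, then $\phi(s,0)\le C(K,d)\inf_{B_r}\phi(0,\cdot)$ \cite{KS}.
\end{itemize}

\section{A priori estimates}\label{sec:apriori}

We start from some basic properties, which are proved in Appendix~\ref{app}.

\begin{lemma}[Estimates in time]\label{lem:basic}
Each of the two problems has a unique weak solution $U$, and $U\in C([0,\infty);L^1(\Omega))$. For a.e.\ $x$:
\begin{itemize}
\item[(i)] $t\mapsto t^{1/\gamma}U(t,x)$ is nondecreasing;
\item[(ii)] $U(\cdot,x)$ is locally absolutely continuous on $(0,\infty)$, and for $\eta>0$, $0<t_0<t_1$,
\[
\int_{t_0}^{t_1}|\partial_tU|\mathbf 1_{\{U<\eta\}}\,dt\le\eta\big(1+2\log(t_1/t_0)\big).
\]
\end{itemize}
\end{lemma}

In particular $\partial_tU(t)\in L^1(\Omega)$ for a.e.\ $t$, and the duality bracket is an integral when the test function is bounded.

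\subsection{Second derivatives along the interface}

For $x_0'\in\omega$ and $0<\lambda\le\min(1,L/6)$ we set
\[
H(x_0',\lambda)=\sup\{u(16\lambda^2,x):\ |x'-x_0'|<6\lambda,\ 0<z<6\lambda\}.
\]

\begin{lemma}[Tangential Laplacian]\label{lem:reg}
For $0\le z\le\lambda/2$ we have $\Lambda^2v(\cdot,\cdot,z)\in L^1((\lambda^2,4\lambda^2)\times\omega)$, and
\[
\int_{\lambda^2}^{4\lambda^2}\int_{\omega\cap\{|x'-x_0'|<\lambda\}}|\Lambda^2v(t,x',z)|\,dx'dt\le C\lambda^{d-1}\big(H(x_0',\lambda)^{1/2}+\lambda\big).
\]
\end{lemma}

\begin{proof}
Write $H=H(x_0',\lambda)$. We replace $u$ by $u(\lambda^2t,(x_0',0)+\lambda x)$ and keep the names $u,v,\omega$. On $\{z>0\}$ the equation becomes
\begin{equation}\label{eq:scaled}
\int\partial_tu\,\varphi+\mu_3\int\nabla v\cdot\nabla\varphi+\int_{\{z=0\}}J\varphi=\int F\varphi,\qquad J=\lambda\kappa\jump v,\quad F=\lambda^2f(u).
\end{equation}
For $0\le i\le3$ let $K_i=(\omega\cap\{|x'|<3+i\})\times(0,3+i)$ and $Q_i=(2^{-i},4+i)\times K_i$. A \emph{cut-off for $Q_i$} is a smooth function $0\le\zeta\le1$, equal to $1$ on $Q_i$ and independent of $z$ near $z=0$, whose support in $\{z\ge0\}$ is a compact subset of $\{2^{-i-1}<t<5+i,\ |x'|<4+i,\ z<4+i\}$.

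\medskip\noindent\textit{Step 1. Energy estimates.}
By Lemma~\ref{lem:basic}(i), $u\le CH$ in $Q_3$. Taking $\varphi=v\zeta^2$, with $\zeta$ a cut-off for $Q_2$, we obtain
\begin{equation}\label{eq:en1}
\iint_{Q_2}|\nabla v|^2\le CH .
\end{equation}
For small $s>0$ let a bar denote the average over $(t,t+s)$, and a hat the value at time $t+s$. Put $\xi=\partial_t\bar u$ and $\sigma=\partial_t\bar v$. By Lemma~\ref{lem:basic}(i), in $Q_3$,
\[
u\le2\hat u,\qquad\bar v\le2\hat v,\qquad \sigma\ge-C,\qquad\int(|\xi|+|\sigma|)\,dt\le C .
\]
The bounds on $\sigma$ also hold for its traces on $z=0^\pm$. Besides, $\sigma^2\le C\xi\sigma$. Averaging \eqref{eq:scaled} gives
\begin{equation}\label{eq:steklov}
\int\xi\varphi+\mu_3\int\nabla\bar v\cdot\nabla\varphi+\int_{\{z=0\}}\bar J\varphi=\int\bar F\varphi .
\end{equation}
We take $\varphi=(1+\bar v)\sigma\zeta^2$, with $\zeta$ a cut-off for $Q_1$, and integrate $\nabla\bar v\cdot\nabla\sigma=\frac12\partial_t|\nabla\bar v|^2$ by parts in time. Using \eqref{eq:en1}, we find
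\[
\iint\Big((1+\bar v)\xi\sigma+\frac{\mu_3}2\sigma|\nabla\bar v|^2\Big)\zeta^2\le C+C\|\sigma\zeta\|_{L^2}.
\]
Since $|\sigma|\le\sigma+C$, it follows that
\begin{equation}\label{eq:en2}
\iint_{Q_1}\big(\xi\sigma+\sigma^2+|\sigma||\nabla\bar v|^2\big)\le C,\qquad\text{and hence}\qquad\iint_{Q_1}|\partial_tv|^2\le C .
\end{equation}

\medskip\noindent\textit{Step 2. Mixed derivative.}
Let $\beta(\sigma)=\int_0^\sigma(1+|r|)^{-3/2}dr$ and $B(\sigma)=\int_0^\sigma\beta$. Then $|\beta|\le2$, and both $B$ and $\sigma\beta-B$ lie in $[0,2|\sigma|]$. Let $\chi=\bar v^2\zeta$, with $\zeta$ a cut-off for $Q_0$. We differentiate \eqref{eq:steklov} in time and then take $\varphi=\beta(\sigma)\chi$. As $\int(|\partial_t\bar J|+|\partial_t\bar F|)\,dt\le C$, we get
\begin{equation}\label{eq:mixed}
\mu_3\iint\beta'(\sigma)|\nabla\sigma|^2\chi\le C-\underbrace{\iint\partial_t\xi\,\beta(\sigma)\chi}_{\mathcal I_1}-\mu_3\underbrace{\iint\nabla B(\sigma)\cdot\nabla\chi}_{\mathcal I_2}.
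\end{equation}

Where $\hat u>0$ we write $\xi=b\sigma$, with $1/b=\int_0^1\Pi'(u+r(\hat u-u))\,dr\ge c\,\hat u^\gamma$. There
\[
\partial_t\xi\,\beta\chi=\partial_t(bB\chi)-bB\,\partial_t\chi+\partial_tb\,(\sigma\beta-B)\chi .
\]
For fixed $x$ the set $\{t:\hat u>0\}$ is a half-line or is empty, $\chi$ vanishes outside it, and $bB\le2|\xi|$ is bounded. Hence the first term has integral zero. The second is bounded by $C(\xi\sigma+|\xi|)$. For the third, we use $|\partial_tb|\le C\hat v^{-1}(|\partial_tu|+|\partial_t\hat u|)$ and $\hat v\le v+s|\sigma|$ to bound it by
\[
C\zeta\big(|\sigma||\partial_tv|+|\sigma||\partial_t\hat v|+s\sigma^2|\partial_tu|\big).
\]
On the support of $\zeta$ we have $s\sigma^2\le\int_{1/2}^5|\partial_tv|^2dt$, and $\int_{1/2}^5|\partial_tu|\,dt\le C$. So $|\mathcal I_1|\le C$ by \eqref{eq:en2}.

Next, an integration by parts gives
\[
\mathcal I_2=2\iint\nabla\bar v\cdot\nabla(B\bar v\zeta)-\iint B\big(2\zeta|\nabla\bar v|^2+4\bar v\nabla\bar v\cdot\nabla\zeta+\bar v^2\Delta\zeta\big).
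\]
We compute the first integral from \eqref{eq:steklov} with $\varphi=B\bar v\zeta$. Both integrals are then bounded thanks to \eqref{eq:en2} and the bound on the trace of $\sigma$.

Thus \eqref{eq:mixed} bounds $\bar v(1+|\sigma|)^{-3/4}\nabla\sigma$ in $L^2(Q_0)$. By H\"older's inequality and \eqref{eq:en2},
\begin{equation}\label{eq:87}
\|\bar v\nabla\sigma\|_{L^{8/7}(Q_0)}+\|\sigma\nabla\bar v\|_{L^{4/3}(Q_0)}\le C .
\end{equation}

\medskip\noindent\textit{Step 3. Splitting of the source.}
We have $-\Delta v=g:=(F-\partial_tu)/\mu_3$. Fix a smooth function $\theta$ with values in $[0,1]$, equal to $0$ on $[0,1/2]$ and to $1$ on $[1,\infty)$. For $0<\eta\le1$ define $T_\eta$ by $T_\eta(\Pi(r))=\int_0^r\theta(r'/\eta)\,dr'$, and let
\[
g_\eta=\big(\lambda^2f(T_\eta(v))-\partial_tT_\eta(v)\big)/\mu_3 .
\]
With $N=2\gamma+1$ we have $|T_\eta'(r)|\le C\eta^{-N}r$ and $|T_\eta''|\le C\eta^{-N}$. We apply \eqref{eq:87} to $\nabla\partial_tT_\eta(\bar v)=T_\eta'\nabla\sigma+T_\eta''\sigma\nabla\bar v$ and let $s\to0$. Together with \eqref{eq:en1} and Lemma~\ref{lem:basic}(ii), this gives
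\begin{equation}\label{eq:split}
\|g_\eta\|_{L^{8/7}(1,4;W^{1,8/7}(K_0))}\le C\eta^{-N},\qquad\int_1^4|g-g_\eta|\,dt\le C\eta,\qquad\int_1^4|g|\,dt\le CH,
\end{equation}
the last two bounds holding a.e.\ in $K_0$. Also, $g_\eta$ vanishes for $x'\in\partial\omega$.

\medskip\noindent\textit{Step 4. Elliptic estimate.}
Let now $\zeta(x)$ be smooth, equal to $1$ on $\{|x'|\le2,\,|z|\le2\}$, supported in $\{|x'|<3,\,|z|<3\}$ and independent of $z$ near $z=0$. Put $g'=-2\nabla\zeta\cdot\nabla v-v\Delta\zeta$, so that $\|g'\|_{L^1(Q_0)}\le CH^{1/2}$. Solving the ordinary differential equation of each coefficient, we find
\begin{equation}\label{eq:rep}
\Lambda(\zeta v)(z)=\frac12\sum_\pm\int_0^3e^{-|z\pm y|\Lambda}(\zeta g+g')(y)\,dy-\frac1{\mu_3}e^{-z\Lambda}(\zeta J).
\end{equation}
At $z=0$ this formula and its analogue on the other side bound $\Lambda(\zeta v)(0^\pm)$ in $L^1((1,4)\times\omega)$. Hence $\Lambda(\zeta J)$ has norm at most $C\lambda$ in this space.

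We apply $\Lambda$ to \eqref{eq:rep}, with $z\le1/2$, and estimate in $L^1((1,4)\times(\omega\cap\{|x'|<1\}))$. The support of $g'$ is at distance at least $1$ from the points considered, so its contribution is at most $CH^{1/2}$ by the kernel bound in \eqref{eq:poisson}. For $\zeta g$, consider the values of $y$ with $r/2<|z\pm y|\le r$, where $r\le4$. By \eqref{eq:poisson}, \eqref{eq:poisson2}, \eqref{eq:split} and H\"older's inequality in $y$, they contribute at most
\[
C\min\big\{H,\ \eta+\eta^{-N}r^{1/8}\log(8/r)\big\}\le CH^{1/2}r^{1/(32N)},
\]
where we chose $\eta=(r/4)^{1/(16N)}$. This is summable over dyadic $r$.

The same computation with cut-offs independent of $x'$, and constants depending on $\lambda$, shows that $\Lambda^2v(z)\in L^1((1,4)\times\omega)$. Since $\Lambda^2=-\Delta'$ is local, $\Lambda^2v$ and $\Lambda^2(\zeta v)$ agree on $\{|x'|<1\}$. Scaling back concludes the proof.
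\end{proof}

\subsection{Flux through the membrane}

For $|z|\le h$ let $\cS_z=\sinh((z+h)\Lambda)/\sinh(\es\Lambda)$. This is the harmonic extension to $\Omega_{2,\es}$ of a function given on $\{z=h\}$, with zero data on the rest of the boundary. By the maximum principle, $0\le\cS_zg\le e^{-(h-z)\Lambda}g$ for $g\ge0$.

\begin{lemma}[Approximate transmission condition]\label{lem:flux}
Let $b\in\{1,\infty\}$ and $\es\le\rho\le L/2$. Let $w\in H^1_0(\Omega)\cap L^\infty(\Omega)$ satisfy $-\nabla\cdot(\mu_\es\nabla w)=g\in L^b(\Omega)$. Let $J$ be the flux $\mu_\es\partial_zw$ at $z=h$, and
\[
\mathcal N=\int_{-2\rho}^{2\rho}\|g(z)\|_{L^b(\omega)}\,dz+\rho^{-1}\|w\|_{L^\infty}.
\]
Then
\begin{itemize}
\item[(i)] $\|\Lambda w^\pm\|_{L^b(\omega)}\le C\mathcal N$,
\item[(ii)] $\big\|J-\kappa(w^+-w^-)+\int_{-h}^h\cS_zg(z)\,dz\big\|_{L^b(\omega)}\le C\es\mathcal N$,
\item[(iii)] $\|w-\cS_zw^+-\cS_{-z}w^-\|_{L^b(\Omega_{2,\es})}\le C\es\|g\|_{L^b(\Omega_{2,\es})}$.
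\end{itemize}
Moreover, $\|\partial_z\cS_z\|_{L^b\to L^b}\le C/(h-z)$.
\end{lemma}

\begin{proof}
Let $\mathcal A=\coth(\es\Lambda)-(\es\Lambda)^{-1}$ and $\mathcal B=\sinh(\es\Lambda)^{-1}-(\es\Lambda)^{-1}$. The series $\coth y=1+2\sum_{n\ge1}e^{-2ny}$ and $1/\sinh y=2\sum_{n\ge0}e^{-(2n+1)y}$ are the trapezoidal and midpoint rules with step $2$ for $1/y=\int_0^\infty e^{-ry}dr$. By \eqref{eq:poisson}, the error on the $n$-th cell has operator norm at most $C/(1+n)^2$. So $\mathcal A$ and $\mathcal B$ are bounded on $L^b$, uniformly in $\es$. The last claim now follows from
\[
\partial_z\cS_z=\tfrac12\big(e^{-(h-z)\Lambda}+e^{-(3h+z)\Lambda}\big)\big((1+\mathcal A)\Lambda+\es^{-1}\big).
\]

Multiplying the equation by $\cS_z$ and integrating over $(-h,h)$, we get
\begin{equation}\label{eq:J}
J=\kappa(w^+-w^-)+\kappa\es(\mathcal A\Lambda w^+-\mathcal B\Lambda w^-)-\int_{-h}^h\cS_zg\,dz .
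\end{equation}
Next we multiply by $\zeta(z)e^{-(z-h)\Lambda}$ and integrate over $(h,L)$, where $\zeta=1$ for $z\le h+\rho/2$ and $\zeta=0$ for $z\ge h+\rho$. This gives
\[
\mu_3\Lambda w^++J=\int_h^{h+\rho}e^{-(z-h)\Lambda}\big(\zeta g+\mu_3(\zeta''-2\zeta'\Lambda)w\big)\,dz,
\]
whose norm is at most $C\mathcal N$. These two identities and their symmetric ones form a linear system for $(\mu_3\Lambda w^+,\mu_1\Lambda w^-)$. Its matrix differs from the identity by $O(\es)$ in operator norm, and its right-hand side is $O(\mathcal N)$ in $L^b$. A Neumann series gives (i), and \eqref{eq:J} gives (ii). Finally, (iii) holds because the inverse of the Dirichlet Laplacian of $\Omega_{2,\es}$ has norm at most $\es^2/8$ on $L^\infty$ and on $L^1$.
\end{proof}

\subsection{Harnack inequalities up to the membrane}

In this subsection $(U,z_0)$ is either $(u,0)$ or $(u_\es,h)$, all times are at most $1$, and $B^+_r(x)=B_r(x)\cap\{z>z_0\}$. For $0<s\le t$ we set
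\[
w=\int_t^{t+s}\Pi(U)\,dt',\qquad \check w(x',z)=w(x',-z).
\]
Integrating the equation in time and using Lemma~\ref{lem:basic}(i), we find
\begin{equation}\label{eq:w}
c\,s\,U(t)^{\gamma+1}\le w\le Cs\,U(t+s)^{\gamma+1}\ \text{ in }\Omega,\qquad|\Delta w|\le CU(t+s)\ \text{ for }|z|>z_0 .
\end{equation}
On $\{z=z_0\}$, the derivatives being taken from above,
\begin{equation}\label{eq:wflux}
|\mu_3\partial_zw-\kappa(w-\check w)|+|\mu_1\partial_z\check w-\kappa(\check w-w)|\le C\es .
\end{equation}
For $u$ the left-hand side vanishes. For $u_\es$ this is Lemma~\ref{lem:flux}(ii) with $b=\infty$ and $\rho=L/2$.

\begin{lemma}[Elliptic inequality]\label{lem:ell}
Let $x\in\{z\ge z_0\}$ satisfy $\dist(x,\partial\Omega)\ge14r$. Then
\[
\sup_{B^+_r(x)}w\le C\Big(\inf_{B^+_r(x)}w+E\Big),\qquad E=r^2\sup_{B^+_{8r}(x)}U(t+s)+r^3+r^2s+\es r .
\]
If $x\in\{z=z_0\}$, then $r\sup_{B^+_r(x)}\check w$ satisfies the same bound.
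\end{lemma}

\begin{proof}
Let first $x\in\{z=z_0\}$. Suppose that $W\ge0$ satisfies $|\Delta W|\le F$ in $B_{2r}^+$, with $F$ constant, and $\kappa'W-\partial_zW=j$ on the flat boundary, with $0\le\kappa'\le C$. Then
\begin{equation}\label{eq:robin}
\sup_{B_r^+}W\le C\Big(\inf_{B_r^+}W+r^2F+r\sup|j|\Big),\qquad r\inf j\le C\Big(\inf_{B_r^+}W+r^2F\Big).
\end{equation}
When $F=j=0$, the first inequality is the classical Harnack inequality for the even reflection of $e^{-\kappa'(z-z_0)}W$. The general case follows by subtracting the solution with the same sources and zero data on the sphere, which is $O(r^2F+r\sup|j|)$. For the second, compare $W+F(4r^2-|\cdot-x|^2)$ with $\inf j$ times the harmonic function which has Robin datum $1$ and vanishes on the sphere. The latter is at least $cr$ in $B_r^+$.

By \eqref{eq:wflux}, the first inequality for $\check w$ with radius $2r$, and the second one for $w$, give
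\[
\sup_{B_{2r}^+}\check w\le C\Big(\inf_{B_{2r}^+}\check w+r^2+rs+r\es\Big),\qquad r\inf_{B_{2r}^+}\check w\le C\Big(\inf_{B_r^+}w+E\Big).
\]
This bounds $r\sup_{B^+_{2r}}\check w$, and the first inequality for $w$ concludes. We have used the supremum of $U$ on $B^+_{2r}$ only, and the equations in $B^+_{4r}$ only.

For a general point $x=(x',z)$, we use the interior Harnack inequality if $z\ge z_0+2r$. Otherwise we apply the above in $B_{3r}^+(x',z_0)$.
\end{proof}

The parabolic inequalities hold above the threshold density
\[
\ell(s)=s+(\es^2/s)^{1/(\gamma+2)},\qquad\text{which satisfies}\quad\ell(s)^\gamma\le(s'/s)^{\gamma/(\gamma+2)}\ell(s')^\gamma\quad\text{for }s\le s' .
\]

\begin{lemma}[Parabolic inequalities]\label{lem:harnack}
Let $P=U^\gamma$ and $x,y\in\Omega\cap\{z>z_0\}$. If $0<s\le t$ and $\dist(x,\partial\Omega)\ge\sqrt s$, then
\begin{equation}\label{H1}
P(t,x)\le C\Big(P(t+s,y)+\frac{|x-y|^2}s+\ell(s)^\gamma\Big).
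\end{equation}
There is $k\in(0,1)$ such that, if $t'\ge3t/2$ and $\dist(x,\partial\Omega)\ge C\sqrt{t'}$, then
\begin{equation}\label{H2}
P(t,x)\le C\Big(\frac{t'}t\Big)^k\Big(P(t',y)+\frac{|x-y|^2}{t'}+\ell(t')^\gamma\Big).
\end{equation}
\end{lemma}

\begin{proof}
\textit{Step 1. Short times.}
Let $m=U(t,x)$. For \eqref{H1} it suffices to show that
\begin{equation}\label{eq:pos}
m\ge\ell(s)\quad\Longrightarrow\quad U(t+s,\cdot)\ge cm\ \text{ in }B^+_{c\sqrt{sm^\gamma}}(x).
\end{equation}
Let $\eta>0$ be small. Set $t_0=t$, $x_0=x$ and
\[
s_j=2^{-j-1}s,\qquad t_{j+1}=t_j+s_j,\qquad m_j=1000^jm,\qquad r_j=\eta(s_jm_j^\gamma)^{1/2}.
\]
As long as it is possible, choose $x_{j+1}\in B^+_{8r_j}(x_j)$ with $U(t_{j+1},x_{j+1})\ge m_{j+1}$. Since $U\le u_H$, the process stops at some index $j$. As $r_{i+1}\ge22r_i$, we have $|x_j-x|\le r_j/2$. Also $r_j\le C\eta\sqrt s$, so all the balls stay away from $\partial\Omega$.

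We apply Lemma~\ref{lem:ell} on $(t_j,t_{j+1})$ in $B^+_{r_j}(x_j)$. The assumption $m\ge\ell(s)$ gives $s_j\le m_j$, $r_j\le Cm_j$ and $\es^2\le2s_jm_j^{\gamma+2}$. Since the process has stopped, it follows that $E\le C\eta s_jm_j^{\gamma+1}$. On the other hand, $w(x_j)\ge cs_jm_j^{\gamma+1}$ by \eqref{eq:w}. For $\eta$ small we obtain $w\ge cs_jm_j^{\gamma+1}$ in $B^+_{r_j}(x_j)$, and so $U(t_{j+1})\ge cm_j$ there. This set contains $B^+_{r_0/2}(x)$, and Lemma~\ref{lem:basic}(i) yields \eqref{eq:pos}.

\medskip\noindent\textit{Step 2. Long times.}
If $t'<4t$, then \eqref{H2} follows from \eqref{H1} with $s=t/2$ and Lemma~\ref{lem:basic}(i). If $U(t,x)<\ell(t)$, it holds for any $k\ge\gamma/(\gamma+2)$. In the remaining case let $\mathbf e$ be the unit vector of the $z$-axis, and set
\[
t_i=2\cdot6^{(d\gamma+2)i}\,t,\qquad\rho_i=(3/2)^i\rho_0,\qquad\rho_0=c\sqrt{tP(t,x)} .
\]
We claim that, as long as $t_i\le t'$,
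\begin{equation}\label{eq:bar}
P(t_i,\cdot)\ge\frac{c_0}{t_i}\big(\rho_i^2-|\cdot-x-\rho_i\mathbf e|^2\big)_+ .
\end{equation}
For $i=0$ this follows from \eqref{eq:pos} with $s=t$. If \eqref{eq:bar} holds, then $\rho_i\le C\sqrt{t_i}$, and $P(t_i)$ lies above the Barenblatt pressure with centre $x+\rho_{i+1}\mathbf e$ and radius $\rho_i/4$. This radius becomes $\rho_{i+1}$ at time $t_{i+1}$, and until then the support stays in $\Omega\cap\{z>z_0\}$. The claim follows from (R2).

Take the largest $i$ with $2t_i\le t'$. At $x+\eta\rho_i\mathbf e$ we have $P(t_i)\ge c_0\eta\rho_i^2/t_i$. We apply \eqref{H1} at this point, with $s=t_i$. For a small fixed $\eta$ the term $C\eta^2\rho_i^2/t_i$ is absorbed, and Lemma~\ref{lem:basic}(i) gives
\[
\rho_i^2/t'\le C\big(P(t',y)+|x-y|^2/t'+\ell(t')^\gamma\big).
\]
Since $\rho_i^2\ge c\,tP(t,x)(t'/t)^\alpha$ for some $\alpha=\alpha(d,\gamma)>0$, we get \eqref{H2} with $k=\max\{1-\alpha,\gamma/(\gamma+2)\}$.
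\end{proof}

\section{Limit \texorpdfstring{$\es\to0$}{}}\label{sec:limit}

We compare $u_\es$ and $u$ in $D=\Omega_{3,\es}$. We set
\[
e=u_\es-u,\qquad q=v_\es-v,\qquad\lambda_j=2^j\es,\qquad\tau_j=\lambda_j^2,\qquad I_j=(\tau_j,\tau_{j+1})\quad(j\ge0).
\]
We first work up to the time $T_0$, defined as the largest $\tau_j$ below a small constant $\bar T$. This constant is chosen at the end, independently of $\es$. Until then the constants $C$ do not depend on it. We denote by $\|\cdot\|_j$ the norm of $L^1(I_j\times\omega)$, for $\tau_{j}<T_0$.

\subsection{Equation of the error}

The mass stored near the interface is described by
\[
M_\es=\int_{-h}^h\cS_zu_\es(z)\,dz,\qquad M=\int_0^hu(z)\,dz .
\]
Both functions inherit the monotonicity of Lemma~\ref{lem:basic}(i). Hence, a.e.\ in $\omega$,
\begin{equation}\label{eq:M}
\int_{I_j}|\partial_tM_\es|\,dt\le CM_\es(\tau_{j+1})\le C\es,\qquad\int_{I_j}|\partial_tM|\,dt\le CM(\tau_{j+1})\le C\es .
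\end{equation}

\begin{lemma}[Defect in the transmission condition]\label{lem:error}
For a.e.\ $t\in(\es^2,T_0)$ and all bounded $\varphi\in H^1(D)$ vanishing on $\partial\Omega$,
\begin{equation}\label{eq:error}
\int_D\partial_te\,\varphi+\mu_3\int_D\nabla q\cdot\nabla\varphi+\int_\omega\big(\kappa(q^+-q^-)+\cR\big)\varphi^+=\int_D(f(u_\es)-f(u))\varphi,
\end{equation}
where
\[
\cR=\partial_tM_\es-\partial_tM-\mu_3\int_0^h\Lambda^2v\,dz+\cR',\qquad\|\cR'\|_j\le C\es\lambda_j,\qquad\|\cR\|_j\le C\es .
\]
If $\tau_j\le\es$, then $\|\partial_tM_\es\|_j\le C\sqrt\es\,\lambda_j$.
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem:flux} to $v_\es(t)$, with $g=f(u_\es)-\partial_tu_\es$, $b=1$ and $\rho=\lambda_j$. By Lemma~\ref{lem:basic}(ii), $\int_{I_j}\mathcal N\,dt\le C\lambda_j$. So the flux of $v_\es$ at $z=h$ equals $\kappa(v_\es^+-v_\es^-)+\partial_tM_\es$, up to a term of norm at most $C\es\lambda_j$. For the effective problem,
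\[
\mu_3\partial_zv(z)=\kappa\jump v+\int_0^z\big(\partial_tu-f(u)+\mu_3\Lambda^2v\big)\,dy .
\]
By Lemma~\ref{lem:reg}, $\|\Lambda^2v(y)\|_j\le C$ for $0<y\le h$. Therefore $\|\partial_zv(z)\|_j\le C\lambda_j$ for $0<|z|\le h$, and $\|\jump v-(v^+-v^-)\|_j\le C\es\lambda_j$. Subtracting the two fluxes gives \eqref{eq:error} coefficient by coefficient. Hence it holds for the test function $e^{-r\Lambda}\varphi$, which converges to $\varphi$ boundedly and in $H^1$ as $r\to0$.

For the last claim let $\rho=\sqrt\es\lambda_j/4\le\es/4$. Let $\chi(z)$ vanish for $|z|\ge h-\rho/2$ and equal $1$ for $|z|\le h-\rho$. By the equation,
\[
\partial_tM_\es=\int_{-h}^h\Big((1-\chi)\cS_z\partial_tu_\es+\chi\cS_zf(u_\es)+\kappa\es(\chi''\cS_z+2\chi'\partial_z\cS_z)v_\es\Big)dz .
\]
The norm of the right-hand side is at most $C(\rho+\es\tau_j+\es\tau_j/\rho)\le C\rho$.
\end{proof}

There are about $|\log\es|$ intervals $I_j$, so the $L^1$ contraction alone gives the rate $\es|\log\es|$. To remove the logarithm we test \eqref{eq:error} with a solution of the dual problem.

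\subsection{Test functions and their oscillation}

From now on $P=\max(u_\es,u)^\gamma$. For $t>0$ this function is continuous in $\Omega\cap\{z\ge h\}$. It satisfies \eqref{H1} and \eqref{H2} there, and $tP$ is nondecreasing. We have $q=ae$, where $a=\int_0^1\Pi'(u+re)\,dr$ lies between $P/2$ and $\gamma P$.

Fix $T_*\in(\es^2,T_0]$, $0<\nu\le\es^{2\gamma}$ and $\phi_*\in C_c^\infty(D)$ with $|\phi_*|\le1$. Let $A=\mu_3(a+\nu)$ and let $\phi$ solve
\begin{equation}\label{eq:dual}
\left\{\begin{array}{l}
\partial_t\phi+A\Delta\phi=0\ \text{ in }(\es^2,T_*)\times D,\qquad\phi(T_*)=\phi_*,\\[.3em]
\partial_z\phi=0\ \text{ on }\{z=h\},\qquad\phi=0\ \text{ on }\partial\Omega .
\end{array}\right.
\end{equation}
We extend $P$, $A$ and $\phi$ evenly across $\{z=h\}$. Then \eqref{eq:dual} is a Dirichlet problem whose coefficient is bounded above and below, and continuous in the interior. Approximating $A$ by smooth functions, one obtains a solution which is locally $W^{2,1}_b$ for all $b<\infty$ and satisfies
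\begin{equation}\label{eq:dualen}
|\phi|\le1,\qquad\iint A|\Delta\phi|^2\le\tfrac12\int|\nabla\phi_*|^2 .
\end{equation}

Fix $x_0=(x_0',h)$ with $x_0'\in\omega$. All balls below are centred at $x_0$, and we set $R(t)=\sqrt{tP(t,x_0)}$. Given large constants $C_1,C_2$, we say that the index $j$ is
\begin{itemize}
\item \emph{admissible} if $2\tau_j\le T_*$ and $\dist(x_0,\partial\Omega)\ge C_1\lambda_j$;
\item \emph{active} if it is admissible and $P(\tau_j,x_0)\ge C_2\,\ell(\tau_j)^\gamma$.
\end{itemize}
We take $C_1$ so large that the distance conditions of Lemmas~\ref{lem:ell} and~\ref{lem:harnack} hold wherever we use them.

\begin{lemma}[Decay of the oscillation]\label{lem:osc}
There is $c_1>0$ such that the oscillations $o_j$ of $\phi$ on $[\es^2,\tau_j]\times B_{c_1R(\tau_j)}$ satisfy
\[
\sum_{j\text{ active}}o_j\le C .
\]
The constants do not depend on $x_0$, $T_*$, $\nu$ and $\phi_*$.
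\end{lemma}

\begin{proof}
Let $j$ be active and $\tau=\tau_j$. We prove that, for a constant $\theta<1$,
\begin{equation}\label{eq:contr}
o_j\le\theta\operatorname*{osc}_{[\es^2,2\tau]\times B_{R(2\tau)}}\phi .
\end{equation}
This is sufficient. Indeed, if $i>j$ is active, \eqref{H2} gives $R(2\tau_j)^2\le C4^{-(1-k)(i-j)}R(\tau_i)^2$. So there is a constant $N_0$ such that $o_j\le\theta o_i$ whenever $i\ge j+N_0$ is active. As $o_i\le2$, the sum is at most $2N_0/(1-\theta)$.

\medskip\noindent\textit{Step 1. Choice of a time.}
Let $n\ge1$ be a constant to be fixed. Let $t_*\in[\tau,2\tau)$ maximise $(2\tau-t)^nP(t,x_0)$ over $[\tau,2\tau]$. Set $s_*=2\tau-t_*$, $P_*=P(t_*,x_0)$ and $\vartheta(t)=s_*/(2\tau-t)$. Then
\begin{equation}\label{eq:pick}
P(t,x_0)\le P_*\vartheta(t)^n\quad(\tau\le t<2\tau),\qquad\ell(s)^\gamma\le\frac{\tau}{C_2s}P_*\vartheta(\tau)^n\quad(s\le\tau),
\end{equation}
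and $\nu\le\ell(\tau)^\gamma$. By \eqref{H1} with $s=(2\tau-t)/2$,
\begin{equation}\label{eq:Aup}
A(t,x)\le C_3\frac{|x-x_0|^2}{2\tau-t}+C2^nP_*\vartheta(t)^n\qquad\text{in }[\tau,2\tau)\times B_{R(2\tau)},
\end{equation}
where $C_3$ does not depend on $n$. We now fix $N=dC_3$ and $n=2N+2$.

\medskip\noindent\textit{Step 2. A uniformly parabolic cylinder.}
Let $r=c\sqrt{s_*P_*}$ with $c\le1/2$ small, so that $2r\le R(2\tau)$. Let $t_1=t_*+s_*/4$. We apply \eqref{H1} at $(t_*,x_0)$ with $s_*/4\le s\le s_*/2$. Since $\ell(s)^\gamma\le4P_*/C_2$, for $C_2$ large and $c$ small we get $P\ge cP_*$ in $(t_1,t_*+s_*/2)\times B_{2r}$. By \eqref{eq:Aup}, $A$ is comparable to $r^2/s_*$ in this cylinder.

If $\phi$ is constant on $[\es^2,2\tau]\times B_{R(2\tau)}$, there is nothing to prove. Otherwise, after an affine change, its range on this set is $[0,1]$ and $\phi(t_1+s_*/8,x_0)\ge1/2$. By (R3), $\phi(t_1,\cdot)\ge c_2>0$ in $B_r$.

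\medskip\noindent\textit{Step 3. Propagation to earlier times.}
For $\es^2\le t\le t_1$ let $\rho(t)=r\big(\vartheta(\max\{t,\tau\})/2\big)^N\le r$. We have
\begin{equation}\label{eq:rho}
\rho(\tau)^2=c\,\tau P_*\vartheta(\tau)^{2N+1}\ge c\,\tau P_*\vartheta(\tau)^n\ge cR(\tau)^2 .
\end{equation}
In $B_{\rho(t)}$ we can write $A=A_1+A_2$, with
\[
0\le A_1\le\frac{\rho'}{d\rho}|x-x_0|^2,\qquad0\le A_2\le\beta(t)\rho^2,\qquad\int_{\es^2}^{t_1}\beta\,dt\le C .
\]
For $t\ge\tau$ this is \eqref{eq:Aup}, with $\beta=C\vartheta^2/s_*$. For $t<\tau$ it follows from \eqref{H2} with $t'=3\tau/2$, together with \eqref{eq:pick} and \eqref{eq:rho}. In that case $A_1=0$ and $\beta=C\tau^{k-1}t^{-k}$, whose integral is bounded because $k<1$.

Let $X=|x-x_0|^2/\rho(t)^2$ and $K=2d(d+2)$, so that $8X-4d(1-X)\ge-K(1-X)^2$ for $0\le X\le1$. Where $X<1$,
\[
(\partial_t+A\Delta)(1-X)^2=4X(1-X)\frac{\rho'}\rho+\frac{A}{\rho^2}\big(8X-4d(1-X)\big)\ge-K\beta(1-X)^2 .
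\]
Hence $\psi=c_2\exp(-K\int_t^{t_1}\beta)(1-X)_+^2$ is a strong subsolution of the backward equation in $(\es^2,t_1)\times B_r$. It lies below $\phi$ at $t=t_1$ and on $\partial B_r$. By the maximum principle, $\phi\ge\psi\ge c$ in $[\es^2,\tau]\times B_{\rho(\tau)/2}$. In view of \eqref{eq:rho}, this proves \eqref{eq:contr}.
\end{proof}

\begin{lemma}[Cancellation of the defect]\label{lem:cancel}
Uniformly in $T_*$, $\nu$ and $\phi_*$,
\[
\Big|\int_{\es^2}^{T_*}\int_\omega\cR\,\phi^+\Big|\le C\es .
\]
\end{lemma}

\begin{proof}
All sums run over the indices $j$ with $\tau_j<T_*$, and the last interval $I_j$ is cut at $T_*$. The term $\cR'$ contributes at most $C\es\sum\lambda_j\le C\es$. Let $Z_j$ be the set of points $x_0'$ for which $j+2$ is not admissible. Except for the last three indices, $|Z_j|\le C\lambda_j$. Hence
\begin{equation}\label{eq:Z}
\sum_j|Z_j|\le C .
\end{equation}

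\medskip\noindent\textit{Step 1. Little mass is stored at inactive times.}
Suppose that $j+2$ is admissible but not active at $x_0$. Let $t=\tau_{j+1}$ and $\ell=\ell(t)$, so that $P(4t,x_0)\le C\ell^\gamma$. By \eqref{H1} and Lemma~\ref{lem:basic}(i), $u(t)^\gamma\le C(\ell^\gamma+\es^2/t)$ on $\{x_0'\}\times(0,h)$. Therefore
\begin{equation}\label{eq:inact1}
M(t,x_0')\le C\es(t+\es^2/t)^{1/(\gamma+2)} .
\end{equation}
Let $r=\sqrt{t\ell^\gamma}$ and $w=\int_t^{2t}v_\es$. By \eqref{H1}, $u_\es(2t)\le C\ell$ in $B_{8r}^+(x_0)$. Since $r\le C\ell$, $t\le\ell$ and $\es\le r\ell$, Lemma~\ref{lem:ell} gives $w^++rw^-\le Cr^2\ell$ at $x_0'$. Thus
\[
w^+(x_0')+w^-(x_0')\le Cr\ell\le C(t^2+\es).
\]
By Lemma~\ref{lem:flux} with $b=\infty$, we have $w\le e^{-(h-z)\Lambda}w^++e^{-(h+z)\Lambda}w^-+C\es$ in the membrane, and $e^{-y\Lambda}w^\pm\le w^\pm+Cy$ for $y>0$. So $\cS_zw(z)\le w^++w^-+C\es$. Jensen's inequality and \eqref{eq:w} then give, for a.e.\ such $x_0'$,
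\begin{equation}\label{eq:inact2}
M_\es(t,x_0')\le C\es(t+\es/t)^{1/(\gamma+1)} .
\end{equation}

\medskip\noindent\textit{Step 2. Time derivative integrals.}
Let $\phi^0=\phi^+(\es^2,\cdot)$. Since $0\le M_\es\le C\es$,
\[
\Big|\iint\partial_tM_\es\,\phi^+\Big|\le C\es+\sum_j\int_\omega\int_{I_j}|\partial_tM_\es|\,|\phi^+-\phi^0| .
\]
By Lemma~\ref{lem:error}, the indices with $\tau_j\le\es$ contribute at most $C\es$. For the others we use \eqref{eq:M}. The integral over $I_j$ is at most $C\es$ on $Z_j$, at most $C\es o_{j+2}$ where $j+2$ is active, and at most $C\es(\tau_j+\es/\tau_j)^{1/(\gamma+1)}$ elsewhere, by \eqref{eq:inact2}. The total is at most $C\es$, thanks to \eqref{eq:Z} and Lemma~\ref{lem:osc}. The term $\partial_tM$ is treated in the same way, for all $j$ at once, with \eqref{eq:inact1} in place of \eqref{eq:inact2}.

\medskip\noindent\textit{Step 3. Tangential integral.}
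It remains to bound $\iint\Lambda^2v(z)\phi^+$ by a constant, uniformly in $z\in(0,h)$. Let $\phi_j\in C_c^\infty(\omega)$ be the mollification at scale $\lambda_j$ of $\phi^0\mathbf 1_{\{\dist(\cdot,\partial\omega)>2\lambda_j\}}$. Then
\[
\int_{I_j}\int_\omega\Lambda^2v\,\phi^+=\int_{I_j}\int_\omega\big(\Lambda^2v\,(\phi^+-\phi_j)-v\Delta'\phi_j\big).
\]
For $x_0'\notin Z_j$ let $O_j$ be the oscillation of $\phi$ on $[\es^2,\tau_{j+1}]\times B_{2\lambda_j}$, and let $H_j=H(x_0',\lambda_j)$. On $I_j\times\{|x'-x_0'|<\lambda_j\}$ the quantity $|\phi^+-\phi_j|+\tau_j|\Delta'\phi_j|$ is at most $CO_j$, and $v\le CH_j$. For $x_0'\in Z_j$ both are at most $C$. We apply Lemma~\ref{lem:reg} and average over $x_0'\in\omega$, to find
\[
\Big|\int_{I_j}\int_\omega\Lambda^2v\,\phi^+\Big|\le C\Big(\lambda_j+|Z_j|+\int_{\omega\setminus Z_j}H_j^{1/2}O_j\,dx_0'\Big).
\]
So it suffices to show that, for each $x_0'$,
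\begin{equation}\label{eq:sum}
\sum_{j:\ x_0'\notin Z_j}H_j^{1/2}O_j\le C .
\end{equation}

Fix an integer $l\ge0$ and consider the indices $j$ in this sum for which $2^{-l-1}<H_j^\gamma/p_H\le2^{-l}$. Let $N_l=C_4(1+l)$, with $C_4$ a large integer, and $i=j+N_l$. Recall that $\ell(\tau_i)=\tau_i+4^{-i/(\gamma+2)}$. Hence, apart from at most $CN_l$ values of $j$, the index $i$ is admissible and $\ell(\tau_i)^\gamma\le4^{-N_l}$. For the remaining $j$, inequality \eqref{H2} for $u$ gives
\[
c\,2^{-l}\le4^{kN_l}\big(P(\tau_i,x_0)+4^{-N_l}\big).
\]
If $C_4$ is large, it follows that $4^{N_l}P(\tau_i,x_0)\ge\max\{C_2,4/c_1^2\}$. Then $i$ is active and $c_1R(\tau_i)\ge2\lambda_j$, so that $O_j\le o_i$. By Lemma~\ref{lem:osc}, the sum of $O_j$ over the indices of level $l$ is at most $C(1+l)$. Since $\sum_l2^{-l/(2\gamma)}(1+l)<\infty$, we obtain \eqref{eq:sum}.
\end{proof}

\subsection{Error estimate}

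\begin{proof}[Proof of Estimate~\eqref{eq:main}]
\textit{Step 1. Change of mobilities.}
Let $\alpha$ be the function equal to $(\tilde\mu_i/\mu_i)^{1/\gamma}$ in $\tilde\Omega_i$, so that $|\alpha-1|\le C\delta_\es$. We test the equation of $\tilde u$ with $\alpha\varphi$ and use $\mu_i\Pi(\alpha\tilde u)=\alpha\tilde\mu_i\Pi(\tilde u)$. We see that $\alpha\tilde u$ satisfies the weak formulation of $u$, up to errors in the reaction and interface terms which are at most $C\delta_\es\|\varphi\|_{L^\infty}$. We subtract the two formulations and test with nondecreasing Lipschitz approximations of the sign of $v-\Pi(\alpha\tilde u)$. The diffusion and interface terms are nonnegative, so Gronwall's lemma gives
\[
\sup_{t\le T}\|u-\tilde u\|_{L^1(\Omega)}\le C\delta_\es .
\]
It remains to estimate $e=u_\es-u$.

\medskip\noindent\textit{Step 2. Initial layer.}
Let $Y(z)\ge0$ belong to $W^{2,\infty}(h,L)$. Testing \eqref{eq:error} with $Y$ times approximations of the sign of $q$, we find
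\begin{equation}\label{eq:kato}
\frac d{dt}\int_D|e|Y-\mu_3Y'(h)\int_\omega|q^+|\le\mu_3\int_D|q|Y''+Y(h)\int_\omega\big(\kappa|q^-|+|\cR|\big)+C\int_D|e|Y .
\end{equation}
If $Y$ vanishes near $z=h$, the boundary terms disappear and \eqref{eq:kato} holds for a.e.\ $t>0$. We take $Y=0$ for $z\le\es$ and $Y=1$ for $z\ge2\es$, with $\int|Y''|\le C/\es$. This gives
\[
\sup_{t\le\es^2}\|e(t)\|_{L^1(\Omega)}\le C\big(\|e(0)\|_{L^1(\Omega)}+\es\big).
\]

\medskip\noindent\textit{Step 3. Interface integral.}
Let $\mathsf E=\sup_{t\le T_0}\|e(t)\|_{L^1(\Omega)}$. We integrate \eqref{eq:kato} over $I_j$, with $Y=(h+\lambda_j-z)_+^2/(2\lambda_j)$. Since $|q|\le C|e|$, we get $\|q^+\|_j\le C\lambda_j(\mathsf E+\es+\|q^-\|_j)$. Adding the symmetric inequality, we obtain for $\bar T$ small
\begin{equation}\label{eq:traces}
\|q^+\|_j+\|q^-\|_j\le C\lambda_j(\mathsf E+\es).
\end{equation}

\medskip\noindent\textit{Step 4. Duality.}
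We take $\varphi=\phi$ in \eqref{eq:error}. As $e\,\partial_t\phi+\mu_3q\Delta\phi=-\mu_3\nu e\Delta\phi$, we have
\begin{align*}
\int_De(T_*)\phi_*=\int_De(\es^2)\phi(\es^2)&+\int_{\es^2}^{T_*}\!\!\int_D\big((f(u_\es)-f(u))\phi-\mu_3\nu e\Delta\phi\big)\\
&-\int_{\es^2}^{T_*}\!\!\int_\omega\big(\kappa(q^+-q^-)+\cR\big)\phi^+ .
\end{align*}
By \eqref{eq:dualen}, the term containing $\nu$ tends to zero with $\nu$. We bound the others by Step~2, \eqref{eq:traces} and Lemma~\ref{lem:cancel}, and take the supremum over $\phi_*$ and $T_*$. The same argument applies in $\Omega_{1,\es}$, and the membrane has measure $\es|\omega|$. Hence
\[
\mathsf E\le C\big(\|e(0)\|_{L^1(\Omega)}+\es\big)+C\sqrt{\bar T}\,\mathsf E .
\]
We fix $\bar T$ so that the last term is absorbed. The resulting estimate holds on $[0,\bar T/4]$ for every pair of data with values in $[0,u_H]$. We may therefore iterate it a bounded number of times to reach $T$.
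\end{proof}

\subsection{Optimality of the rate}

The next statement completes the proof of Theorem~\ref{thm:main}.

\begin{prop}[Lower bound]
Let $\mu_{1,\es}=\mu_{3,\es}=\tilde\mu_1=\tilde\mu_3=\mu$ and $\mu_{2,\es}=\tilde\mu_{1,3}\es$. Let $u_\es^0=\tilde u^0\in C_c^\infty(\Omega)$ be even in $z$, with $\tilde u^0>0$ and $\Delta'\Pi(\tilde u^0)\ne0$ at some point of $\tilde\Gamma_{1,3}$. Then there are $\rho,c_*>0$ such that, for all small $\es$,
\[
\int_0^T\int_{\Omega\cap\{|z|>\rho\}}|u_\es-\tilde u|\ge c_*\es .
\]
\end{prop}

\begin{proof}
In this proof the constants may depend on the datum. We have $u=\tilde u$, and this function is even in $z$ by uniqueness. So $\jump v=0$, and $u$ solves the porous medium equation with growth in the whole of $\Omega$. By (R1) it is continuous up to $t=0$. Hence, for a small $t_0$, there is $\varphi\in C_c^\infty((t_0,2t_0)\times\Omega)$, independent of $z$ near $z=0$, such that $u\ge c$ on its support and $\iint_{\{z=0\}}v\Delta'\varphi\ne0$. Subtracting the two weak formulations, we get
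\[
\iint\big(e\,\partial_t\varphi+\mu_\es q\Delta\varphi+(f(u_\es)-f(u))\varphi\big)=(\mu-\kappa\es)\int_{t_0}^{2t_0}\!\!\int_{\Omega_{2,\es}}v\Delta'\varphi .
\]
The right-hand side has modulus at least $c\es$, and $|e|\le C|q|$ on the support of $\varphi$. Thus
\begin{equation}\label{eq:low}
\int_{t_0}^{2t_0}\!\!\int_\Omega|q|\ge c\es .
\end{equation}

We check that this error does not concentrate near the membrane. By \eqref{eq:main} and \eqref{eq:traces}, $v_\es^\pm\to v_{|z=0}$ in $L^1((t_0,2t_0)\times\omega)$. The contractions $\cS_z+\cS_{-z}=\cosh(z\Lambda)/\cosh(h\Lambda)$ converge strongly to the identity, uniformly in $|z|\le h$. By Lemma~\ref{lem:flux}(iii) with $b=1$, the contribution of $\Omega_{2,\es}$ to \eqref{eq:low} is therefore $o(\es)$.

Next we use \eqref{eq:kato} with $Y''=-\mathbf 1_{(h,\rho)}$ and $Y'(h)=Y(L)=0$, so that $0\le Y\le L\rho$. The interval $(t_0,2t_0)$ meets at most two intervals $I_j$. By \eqref{eq:main}, \eqref{eq:traces} and Lemma~\ref{lem:error}, the contribution of $\{h<|z|<\rho\}$ is at most $C\rho\es$. We take $\rho$ small and conclude with $|q|\le C|e|$.
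\end{proof}

\section{Conclusions and perspectives}\label{sec:conclusion}

The effective interface conditions approximate a membrane of thickness $\es$ with an error of order $\es$, uniformly over all initial densities below the homeostatic value, and this order cannot be improved. In the setting of \cite{CDP}, this establishes the linear rate suggested by the simulations of \cite{CGLP}.

Our constant depends on $\gamma$, through Lemmas~\ref{lem:reg}, \ref{lem:harnack} and~\ref{lem:osc}. We do not know whether \eqref{eq:main} holds uniformly in the incompressible limit $\gamma\to\infty$. We also used the flatness of the membrane and the constancy of the mobilities, through the operator $\Lambda$. Curved or heterogeneous membranes would require a substitute for the explicit formulas of Section~\ref{sec:apriori}.

\appendix
\section{Existence, uniqueness and time regularity}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:basic}]
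The arguments are classical, see \cite{Vaz,BC}, and we check that they apply to both problems. The form $\cE$ is symmetric and coercive on $V$, and $\cE(w,\beta(w))\ge0$ for every nondecreasing Lipschitz function $\beta$ with $\beta(0)=0$. Let $\mathcal L:V\to V'$ be the associated operator.

\medskip\noindent\textit{Step 1. Existence.}
If $\tau G(0)<1$, the function $r\mapsto r-\tau f(r)$ is increasing. The equation
\[
U-\tau f(U)+\tau\mathcal L\Pi(U)=g
\]
is then solved by minimising a convex functional of $\Pi(U)$. Testing with approximations of the Heaviside function shows that $0\le U\le u_H$ if $0\le g\le u_H$. It also shows that two solutions satisfy
\[
(1-\tau G(0))\|(U_1-U_2)_+\|_{L^1}\le\|(g_1-g_2)_+\|_{L^1}.
\]
By the Crandall--Liggett theorem \cite{CL}, the implicit Euler scheme converges in $L^1$, locally uniformly in time, to a function of $C([0,\infty);L^1)$. Testing the scheme with $\Pi(U^n)$ gives a bound in $L^2(0,T;V)$, so the limit is a weak solution.

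\medskip\noindent\textit{Step 2. Monotonicity.}
Let $\theta>1$ and let $U^n$ solve the scheme with step $\theta\tau$. As $G$ is nonnegative and nonincreasing, $f(\theta^{1/\gamma}r)\le\theta^{1+1/\gamma}f(r)$. Hence $\theta^{1/\gamma}U^n$ is a supersolution of the scheme with step $\tau$. In the limit, $\theta^{1/\gamma}U(\theta t)\ge U(t)$, which is (i).

\medskip\noindent\textit{Step 3. Uniqueness.}
We can write $f(r)=G(0)r-g(\Pi(r))$, where $|g'|\le2\|G'\|_{L^\infty}$. For two solutions let $e=U_1-U_2$, $q=\Pi(U_1)-\Pi(U_2)$ and $\|e\|_*^2=\langle e,\mathcal L^{-1}e\rangle$. Testing with $\mathcal L^{-1}e$ gives
\[
\frac12\frac d{dt}\|e\|_*^2+\int_\Omega eq\le G(0)\|e\|_*^2+C\|q\|_{L^2}\|e\|_* .
\]
Since $q^2\le Ceq$, we obtain $\|e(t)\|_*^2+\int_{t_1}^t\|q\|_{L^2}^2\le C\|e(t_1)\|_*^2$ for $t_1\le t\le T$. This proves uniqueness.

\medskip\noindent\textit{Step 4. Time derivative.}
We apply the last inequality to $U(\cdot+s)$ and $U$, and average over $t_1\in(0,t_0)$. As $\partial_tU\in L^2(0,T;V')$, we get $\partial_t\Pi(U)\in L^2((t_0,T)\times\Omega)$. So, for a.e.\ $x$, the function $t^{1/\gamma}U(t,x)$ is continuous, nondecreasing, and locally absolutely continuous where it is positive. It is therefore locally absolutely continuous on $(0,\infty)$. Finally, $y=\min(U,\eta)$ satisfies $\partial_ty\ge-\eta/t$. Hence $|\partial_ty|\le\partial_ty+2\eta/t$, and (ii) follows by integration.
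\end{proof}

\end{document}
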